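\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\jar}{Jarn\'\i k}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The Rate of Convergence of Jarn\'\i k's Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A century ago, \jar\ \cite{jarnik} built convex curves rich in lattice points
by laying short primitive vectors end to end in order of direction. Martin
\cite{martin} studied the following version of the construction. For a
positive integer $Q$, put
\begin{equation*}
V_Q=\{(q,a)\in\Z^2\colon \gcd(q,a)=1,\ \max\{|q|,|a|\}\le Q\}.
\end{equation*}
Let $P_Q$ be the convex polygon centered at the origin that has these vectors
as its sides, and let $\tilde P_Q$ be its dilate through $(0,-1)$. We regard
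both as curves. Martin's main theorem says that $\tilde P_Q$ converges to the
closed curve $C$ made up of the parabolic arc $y=\frac34x^2-1$,
$|x|\le\frac23$, and its rotations through multiples of $\pi/2$. His proof
bounds the distance from $\tilde P_Q$ to $C$ by $O(Q^{-1}\log Q)$.

\v Zuni\'c had already found the limit shape of the closely related lattice
polygons of least $\ell^\infty$-diameter \cite{zunic1}. He also treated the
polygons generated by a disk \cite{zunic2}, which, as he points out in
\cite{zunic3}, are the ones that solve \jar's own extremal problem. Prodromou
\cite{prodromou} and B\'ar\'any and Enriquez \cite{BE} obtained limit shapes
for general norms. As far as we know, the true speed of convergence has not
been determined in any of these cases. We determine its exponent for
$\tilde P_Q$, by matching upper and lower bounds that hold for every large $Q$.

Let $\Delta^+(Q)$ be the greatest distance from a point of $\tilde P_Q$ to the
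region enclosed by $C$, and let $\Delta^-(Q)$ be the greatest distance from a
point of $C$ to the region enclosed by $\tilde P_Q$. The larger of the two is
the Hausdorff distance $\Delta(Q)$ between the curves. For an arc $\Gamma$ of
$C$, let $\Delta(Q;\Gamma)$ be the greatest distance from a point of $\Gamma$
to $\tilde P_Q$. Finally, let $\Theta\in[\frac12,1]$ be the supremum of the
real parts of the zeros of the Riemann zeta-function. The following theorem,
which involves no unproved hypothesis, is established in Sections 2--4.

\begin{theorem}\label{main.thm}
As $Q\to\infty$,
\begin{equation*}
\Delta(Q)=Q^{\Theta-2+o(1)}.
\end{equation*}
The same formula holds for each of $\Delta^+(Q)$ and $\Delta^-(Q)$, and for
$\Delta(Q;\Gamma)$ whenever $\Gamma$ is a fixed arc of positive length.
\end{theorem}

In particular, $\Delta(Q)\ge Q^{-3/2-o(1)}$. If the Riemann hypothesis is true,
then $\Delta(Q)=Q^{-3/2+o(1)}$. Conversely, this estimate along any one
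infinite sequence of integers $Q$, however sparse, implies the Riemann
hypothesis. Recent preprints of OpenAI \cite{openai} and Liu \cite{liu} give
$\Theta\le\frac78$ and $\Theta<0.87496$, respectively. Our proofs do not use
these results, but inserting the second into Theorem \ref{main.thm} yields
$\Delta(Q)\ll Q^{-1.12504}$.

It is natural to ask whether $\Delta(Q)\ll Q^{-3/2}$. In Section 2 we compare
the largest values of $\Delta(Q)$, up to constant factors, with those of the
Mertens function $M(x)=\sum_{d\le x}\mu(d)$.

\begin{theorem}\label{mertens.thm}
With absolute implied constants, for all $Q\ge1$,
\begin{equation*}
\max_{q\le Q}q^{3/2}\Delta(q)\asymp\max_{1\le x\le Q}\frac{|M(x)|}{\sqrt x}.
\end{equation*}
\end{theorem}

\noindent So the question is equivalent to the open problem of whether
$M(x)\ll\sqrt x$. By a theorem of Ingham \cite{ingham}, the answer is no if
the positive ordinates of the zeros of $\zeta$ are linearly independent over
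the rationals.

The slopes of the sides of $P_Q$ are Farey fractions, and the link between
Farey fractions and the zeros of $\zeta$ goes back to Franel and Landau
\cite{FL} and Mikol\'as \cite{mikolas}. Section 2 follows their use of M\"obius
inversion. That method gives the upper bound in Theorem \ref{main.thm}, but it
gives the lower bound only for infinitely many $Q$, since $M(Q)$ is sometimes
small. To reach every $Q$, we show that near a side of fixed rational slope, a
single polygon reproduces the graph of one fixed arithmetic function $\Phi(x)$
for $x$ almost as large as $Q$. Limit functions of this kind for Farey
fractions near a rational number were studied by Kunik \cite{kunik}. What we
need is an error term smaller than the oscillations of $\Phi$ in that long
range. The oscillations themselves are detected by a variant of Pintz's method
for $M(x)$ \cite{pintz1,pintz2}.

Martin also replaces the square by other domains. By a {\it domain\/} we shall
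mean a set $S=\{v\in\R^2\colon\|v\|\le1\}$ with the eight symmetries of the
square, where the gauge $\|\cdot\|$ is continuous, homogeneous of degree one,
and positive away from the origin. For large real $Q$, the primitive vectors in
$QS$ are the sides of a polygon $P_Q(S)$. Its normalized copy $\tilde P_Q(S)$
tends to a curve $C_S$, described in Section 5, and we write $\Delta_S(Q)$ for
the Hausdorff distance between the two. Among Martin's examples are the
$\ell^p$-balls and the octagons $O_\tau$ with vertices $(\pm1,0)$, $(0,\pm1)$,
and $(\pm\frac\tau{1+\tau},\pm\frac\tau{1+\tau})$. The limiting curve for the
diamond $O_1$ is Vershik's curve $\sqrt{1-|x|}+\sqrt{1-|y|}=1$. In Section 5 we
prove:

\begin{theorem}\label{octagon.thm}
If $\tau>0$ is rational, then $\Delta_{O_\tau}(Q)=Q^{\Theta-2+o(1)}$.
\end{theorem}

For general domains we obtain results only on average. Section 6 shows that no
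reasonable domain does better than the square, and that the disk does equally
well.

\begin{theorem}\label{general.thm}
Let $S$ be a domain for which $g(\lambda)=\|(1,\lambda)\|$ is convex, or is of
class $C^2$, on some open interval. (This includes every convex domain, every
$O_\tau$, and every $\ell^p$-ball with $p>0$.) Then
\begin{equation*}
\frac1Q\int_Q^{2Q}\Delta_S(U)\,dU\ge Q^{\Theta-2-o(1)}.
\end{equation*}
When $S$ is the unit disk, the left-hand side equals $Q^{\Theta-2+o(1)}$.
\end{theorem}

The dependence on $\Theta$ is peculiar to the plane. In $\R^n$, the analogue of
$P_Q$ is the primitive zonotope of Deza, Manoussakis, and Onn \cite{DMO}: the
Minkowski sum of the segments $[-v/2,v/2]$, one for each pair $\pm v$ of
primitive vectors in $[-Q,Q]^n$. Let $\tilde Z_Q$ be its dilate inscribed in
$[-1,1]^n$. Our last result is proved in Section 7.

\begin{theorem}\label{higher.thm}
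Fix $n\ge3$. The Hausdorff distance between $\tilde Z_Q$ and the convex body
with support function $2^{1-n}\int_{[-1,1]^n}|u\cdot x|\,dx$ has exact order
$Q^{-2}$.
\end{theorem}

Throughout, $\ep>0$ is arbitrarily small and $t$ is the imaginary part of $s$.
Implied constants may depend on $\ep$ and on any object described as fixed.

\section{Polygons Defined by the Unit Square}

The support function of a convex body $K$, or of its boundary, is
$h_K(u)=\max_{x\in K}u\cdot x$. The greatest distance from a point of $K$ to
another convex body $L$ is the maximum of the positive part of $h_K-h_L$ over
unit vectors. The Hausdorff distance between the bodies, which equals that
between their boundaries, is the maximum of $|h_K-h_L|$ over unit vectors
\cite[Section 1.8]{schneider}. Since $P_Q$ bounds the sum of the segments
$[-v/2,v/2]$ over the pairs $\pm v\in V_Q$, its support function is
\begin{equation}\label{support}
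h_Q(u)=\frac14\sum_{v\in V_Q}|u\cdot v|.
\end{equation}
That of $\tilde P_Q$ is $\tilde h_Q=h_Q/h_Q(0,-1)$. By symmetry, only the
vectors $u=(\lambda,-1)$ with $0\le\lambda\le1$ need be considered. Such a
vector is normal to $C$ at $(2\lambda/3,\lambda^2/3-1)$, so
$h_C(\lambda,-1)=1+\lambda^2/3$.

Write $\{x\}$ for the fractional part of $x$ and $\delta_x$ for the unit mass
at $x$. For real $T\ge1$, define
\begin{gather*}
N(x)=\sum_{d\le x}d\mu(d),\qquad A(T)=\sum_{q\le T}q\varphi(q),\qquad
b(x)=\tfrac12\{x\}(1-\{x\}),\\
F_T(\lambda)=\sum_{r\le T}N(T/r)\,b(r\lambda),\qquad
\nu_T=\sum_{q\le T}\ \sum_{\substack{a\in\Z\\ \gcd(q,a)=1}}q\,\delta_{a/q}.
\end{gather*}
Here $\varphi$ is Euler's function, so $A(T)\asymp T^3$.

\begin{lemma}\label{exact.lem}
In the sense of distributions, $\nu_T=A(T)\,d\lambda+F_T''$. Moreover, for
$|\lambda|\le1$,
\begin{equation}\label{exact}
\tilde h_Q(\lambda,-1)-h_C(\lambda,-1)=\frac{2F_Q(\lambda)}{3A(Q)}.
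\end{equation}
\end{lemma}

\begin{proof}
M\"obius inversion gives $\nu_T=\sum_{r\le T}rN(T/r)\sum_{a\in\Z}\delta_{a/r}$
and $A(T)=\sum_{r\le T}r^2N(T/r)$. The second derivative of $b(r\lambda)$ is
$r\sum_a\delta_{a/r}-r^2$, and the first assertion follows.

By (\ref{support}), the second derivative of $h_Q(\lambda,-1)$ on $(-1,1)$ is
$\nu_Q$. Hence $h_Q(\lambda,-1)-\frac12A(Q)\lambda^2-F_Q(\lambda)$ is affine on
$[-1,1]$. It is also even, so it is the constant $h_Q(0,-1)$. For $k\ge2$ there
are $8\varphi(k)$ primitive vectors $(q,a)$ with $\max\{|q|,|a|\}=k$. Half of
them have $|a|=k$, and on the other half $|a|$ has mean $k/2$. The sum of $|a|$
over these vectors is therefore $6k\varphi(k)$, and this holds for $k=1$ as
well. Thus $h_Q(0,-1)=\frac32A(Q)$, which gives (\ref{exact}).
\end{proof}

For instance, $F_1=b\ge0$, so the octagon $\tilde P_1$ is circumscribed about
$C$. On the other hand, $F_2(\lambda)=b(2\lambda)-b(\lambda)$ is positive at
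$\frac14$ and negative at $\frac12$, so $\tilde P_2$ crosses $C$.

Fix $\sigma$ with $\Theta<\sigma<\Theta+\frac12$. We shall use Littlewood's
bound
\begin{equation}\label{littlewood}
1/\zeta(s)\ll(1+|t|)^\ep\qquad(\re s\ge\sigma).
\end{equation}
This is trivial if $\Theta=1$; otherwise see \cite[Section 14.2]{titchmarsh}
and \cite[Lemma 4.1]{pintz2}. Applying the truncated Perron formula on the line
$\re s=2$ and shifting the contour by means of (\ref{littlewood}), we obtain
\begin{equation}\label{perron}
N(x)=\frac1{2\pi i}\int_{\sigma-iT^3}^{\sigma+iT^3}
\frac{x^{s+1}}{(s+1)\zeta(s)}\,ds+O(x)\qquad(1\le x\le T).
\end{equation}
In particular $N(x)\ll x^{1+\Theta+\ep}$, and therefore
\begin{equation}\label{upper}
|F_T(\lambda)|\le\sum_{r\le T}|N(T/r)|\ll T^{1+\Theta+\ep}.
\end{equation}
By (\ref{exact}) we have $\Delta(Q)\ll Q^{\Theta-2+\ep}$, which contains all
the upper bounds in Theorem \ref{main.thm}.

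Theorem \ref{mertens.thm} also follows quickly. If $|M(x)|\le K\sqrt x$ on
$[1,Q]$, then $N(x)=xM(x)-\int_1^xM(u)\,du\ll Kx^{3/2}$ there. The first
inequality in (\ref{upper}) then gives $\Delta(q)\ll Kq^{-3/2}$ for $q\le Q$.
Conversely, suppose that $\Delta(q)\le Kq^{-3/2}$ for all $q\le Q$. The Fourier
series $b(x)=\frac1{12}-\sum_{k\ge1}\cos(2\pi kx)/(2\pi^2k^2)$ shows that
\begin{equation*}
N(q)=-4\pi^2\int_0^1F_q(\lambda)\cos(2\pi\lambda)\,d\lambda
\ll q^3\Delta(q)\le Kq^{3/2}.
\end{equation*}
Hence $M(x)=N(x)/x+\int_1^xN(u)u^{-2}\,du\ll K\sqrt x$ on $[1,Q]$, and Theorem
\ref{mertens.thm} is proved.

\section{Local Shape Near a Rational Slope}

Fix a rational number $\alpha$, with denominator $m$ in lowest terms. We shall
find an asymptotic formula for the second difference
\begin{equation*}
D_T(y)=F_T(\alpha+y)+F_T(\alpha-y)-2F_T(\alpha)
\end{equation*}
by replacing the sum over $r$ with an integral. The cost of doing so is
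measured by
\begin{equation*}
W_j(z)=\sum_{\substack{z<r\le T\\ r\equiv j\ (\mathrm{mod}\ m)}}N(T/r)
-\frac1m\int_z^TN(T/u)\,du.
\end{equation*}
Estimating each term separately gives $W_j(z)\ll T^{1+\Theta+\ep}z^{-\Theta}$
for $z\ge1$. The next lemma saves a further factor of $z^{1/2}$, for every $T$.

\begin{lemma}\label{sampling.lem}
For $T\ge1$ and $0<z\le T$, we have
$W_j(z)\ll T^{1+\Theta+\ep}z^{-\Theta-1/2}$.
\end{lemma}

\begin{proof}
When the definition of $N$ is inserted into $W_j(z)$, each $d\le T/z$
contributes $d\mu(d)$ times a bounded quantity. So $W_j(z)\ll(T/z)^2$. This
suffices if $z\ge\sqrt T$, because then $(T/z)^{1-\Theta}\le z^{1/2}$. If
$z<1$, then $W_j(z)-W_j(1)\ll T^{1+\sigma}z^{-\sigma}$, which is also
acceptable when $\sigma$ is close to $\Theta$. By dyadic subdivision, it
remains to prove that
\begin{equation}\label{dyadic}
W_j(J)-W_j(J')\ll T^{1+\Theta+\ep}J^{-\Theta-1/2}
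\qquad\big(1\le J<J'\le\min\{2J,\sqrt T\}\big).
\end{equation}

By (\ref{perron}), the left-hand side of (\ref{dyadic}) equals
\begin{equation}\label{dyadic2}
\frac1{2\pi i}\int_{\sigma-iT^3}^{\sigma+iT^3}
\frac{T^{s+1}R(s)}{(s+1)\zeta(s)}\,ds+O(T),
\end{equation}
where
\begin{equation*}
R(s)=\sum_{\substack{J<r\le J'\\ r\equiv j\ (\mathrm{mod}\ m)}}r^{-1-s}
-\frac1m\int_J^{J'}u^{-1-s}\,du.
\end{equation*}
The term $O(T)$ is acceptable, since
$J^{\Theta+1/2}\le T^{\Theta/2+1/4}\le T^\Theta$.

If $f'$ is monotonic and $|f'|\le\frac12$ on an interval, then the sum of
$e^{2\pi if}$ over the integers in the interval differs from its integral by
$O(1)$ \cite[Lemma 4.8]{titchmarsh}. When $|t|\le J/m$, this applies to
$f(x)=-\frac t{2\pi}\log(mx+j)$ in the range $mx+j\ge J$. Partial summation
then gives $R(s)\ll J^{-1-\sigma}$.

When $|t|\ge J/m$, the integral in $R(s)$ is itself $O(J^{-1-\sigma})$. For the
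sum we use the mean value theorem \cite[Theorem 9.1]{IK},
\begin{equation}\label{mvt}
\int_{-H}^H\Big|\sum_{r\le X}c_rr^{-it}\Big|^2dt\ll(H+X)\sum_{r\le X}|c_r|^2.
\end{equation}
Together with Cauchy's inequality, it shows that
\begin{equation*}
\int_{H\le|t|\le2H}\frac{|R(\sigma+it)|}{|\sigma+1+it|}\,dt\ll J^{-\sigma-1/2}
\qquad(H\ge J/m).
\end{equation*}
Adding these ranges and using (\ref{littlewood}), we see that the integral in
(\ref{dyadic2}) is $O(T^{1+\sigma+\ep}J^{-\sigma-1/2})$. Taking $\sigma$ close
to $\Theta$ yields (\ref{dyadic}).
\end{proof}

For $x\ge0$, put $b^*(x)=b(x)-x/2=-\int_0^x\{u\}\,du$ and
\begin{equation*}
\Phi(x)=\int_1^\infty N(u)\,b^*(x/u)\,\frac{du}{u^2}.
\end{equation*}
Since $|N(u)|\le u^2$ and $|b^*(x)|\le\min\{x,x^2\}$, the function $\Phi$ is
continuous and $|\Phi(x)|\le x^2$.

\begin{lemma}\label{local.lem}
Uniformly for $T\ge m$ and $0<y\le1$,
\begin{equation*}
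D_T(y)=\frac{2T}{m^2}\,\Phi(mTy)+O\big(1+T^{1+\Theta+\ep}y^{\Theta+1/2}\big).
\end{equation*}
\end{lemma}

\begin{proof}
For $x\ge0$, define
\begin{equation*}
\psi_j(x)=b(j\alpha+x)+b(j\alpha-x)-2b(j\alpha)-
\begin{cases}x,&\text{if }m\mid j,\\0,&\text{otherwise.}\end{cases}
\end{equation*}
This Lipschitz function depends only on $j$ modulo $m$, and it equals $-x^2$
for $x\le1/m$. Hence $\psi_j'(x)\ll\min\{1,x\}$. The periodic functions
$\sum_{j=1}^mb(x+j/m)$ and $b(mx)/m$ have the same second derivative and so
differ by a constant. As $b$ is even, it follows that
\begin{equation}\label{distribution}
\sum_{j=1}^m\psi_j(x)=\frac2m\,b^*(mx).
\end{equation}
Also $\sum_{m\mid r}rN(T/r)=m\sum_{k\le T/m}k\sum_{d\mid k}\mu(d)=m$. Therefore
\begin{align*}
D_T(y)&=my+\sum_{r\le T}N(T/r)\psi_r(ry)\\
&=my+\frac1m\sum_{j=1}^m\int_0^TN(T/u)\psi_j(uy)\,du
+\sum_{j=1}^m\int_0^Ty\psi_j'(zy)W_j(z)\,dz,
\end{align*}
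where the second line comes from writing
$\psi_j(uy)=\int_0^uy\psi_j'(zy)\,dz$. By (\ref{distribution}) and the
substitution $u\mapsto T/u$, the middle term is $2Tm^{-2}\Phi(mTy)$. By Lemma
\ref{sampling.lem}, the last term is
\begin{equation*}
\ll T^{1+\Theta+\ep}\int_0^Ty\min\{1,zy\}\,z^{-\Theta-1/2}\,dz
\ll T^{1+\Theta+\ep}y^{\Theta+1/2}\log2T,
\end{equation*}
because $\frac12\le\Theta\le1$.
\end{proof}

\section{Oscillation About the Limiting Curve}

We next show that $\Phi$ takes large values of both signs in every long
interval $[1,X]$. With Section 6 in mind, we allow $\Phi$ to be averaged first.

\begin{lemma}\label{osc.lem}
Fix a zero $\rho$ of $\zeta$ with real part $\beta\ge\frac12$, and a
probability measure $w$, compactly supported in $(0,\infty)$, such that
$\int\xi^\rho\,dw(\xi)\ne0$. Put $\Phi_w(x)=\int\Phi(x\xi)\,dw(\xi)$. Then for
all large $X$ and for each choice of sign,
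\begin{equation*}
\max_{1\le x\le X}\big({\pm\Phi_w(x)}\big)\gg X^\beta/\log X.
\end{equation*}
In particular, this holds for $\Phi$ itself.
\end{lemma}

\begin{proof}
For $1<\re s<2$, integration by parts and the classical formula
$\int_0^\infty\{x\}x^{-s}\,dx=-\zeta(s-1)/(s-1)$ give
\begin{equation*}
\int_0^\infty\frac{\Phi(x)}{x^{s+1}}\,dx
=\int_1^\infty\frac{N(u)}{u^{s+2}}\,du\int_0^\infty\frac{b^*(x)}{x^{s+1}}\,dx
=\frac{\zeta(s-1)}{(s-1)s(s+1)\zeta(s)},
\end{equation*}
with absolute convergence throughout. We cancel the denominator $\zeta(s)$ by
means of the kernels
\begin{equation*}
K_z(u)=\sum_{k\le u}(-1)^{k-1}(u/k)^z\qquad(u\ge1,\ z\in\{0,-1,\rho\}),
\end{equation*}
which satisfy $\int_1^\infty K_z(u)u^{-s-1}\,du=(1-2^{1-s})\zeta(s)/(s-z)$ for
$\re s>1$. Because $\sum_{k\ge1}(-1)^{k-1}k^{-\rho}=0$, partial summation gives
\begin{equation*}
K_\rho(u)=-u^\rho\sum_{k>u}(-1)^{k-1}k^{-\rho}\ll1.
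\end{equation*}
The function $K_0$ equals $1$ and $0$ alternately on $[1,2)$, $[2,3)$, and so
on. Hence
\begin{equation*}
K(u):=2K_0(u)-K_{-1}(u)=K_0(u)+\frac1u\int_1^uK_0(v)\,dv
\end{equation*}
lies between $\frac14$ and $2$ for all $u\ge1$.

By Mellin inversion,
\begin{equation*}
\int_0^X\Phi_w(x)K_z(X/x)\,\frac{dx}x
=\frac1{2\pi i}\int_{3/2-i\infty}^{3/2+i\infty}\frac{G(s)X^s}{s-z}\,ds,
\end{equation*}
where
\begin{equation*}
G(s)=\frac{(1-2^{1-s})\zeta(s-1)}{(s-1)s(s+1)}\int\xi^s\,dw(\xi).
\end{equation*}
In the strip $\frac14\le\re s\le\frac32$, the function $G$ is holomorphic and
is $O((1+|t|)^{-7/4})$. Moreover $G(\rho)\ne0$, since $\beta<1$ and $\zeta$ has
no zeros with real part in $(-1,0)$. Moving the contour to $\re s=\frac14$, we
find that
\begin{align*}
\int_0^X\Phi_w(x)K_\rho(X/x)\,\frac{dx}x&=G(\rho)X^\rho+O(X^{1/4}),\\
\int_0^X\Phi_w(x)K(X/x)\,\frac{dx}x&\ll X^{1/4}.
\end{align*}
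Since $K_\rho\ll K$, the first estimate shows that
$\int_0^X|\Phi_w(x)|K(X/x)\,dx/x\gg X^\beta$. By the second, the positive and
negative parts of $\Phi_w$ each contribute $\gg X^\beta$ to this integral. As
$K\le2$ and the range $x\le1$ contributes $O(1)$, the lemma follows.
\end{proof}

\begin{lemma}\label{lower.lem}
Fix $0<\eta<\frac12$, a rational number $\alpha$, and a compact interval $I$ of
positive length. For all large $T$:
\begin{enumerate}\renewcommand{\labelenumi}{{\it\alph{enumi}.}}
\item there are $y_+,y_-\in(0,T^{-\eta}]$ with
$\pm D_T(y_\pm)\ge T^{1+\Theta-5\eta/4}$;
\item $\max_I|F_T-p|\ge T^{1+\Theta-2\eta}$ for every polynomial $p$ of degree
at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a zero of $\zeta$ with real part
$\beta\ge\max\{\frac12,\Theta-\eta/8\}$. Apply Lemma \ref{osc.lem} to $\Phi$
with $X=T^{1-\eta}$, let $x_\pm$ be the points at which the two maxima occur,
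and set $y_\pm=x_\pm/(mT)$. At $y_\pm$, the main term in Lemma \ref{local.lem}
has the sign $\pm$ and has size $\gg T^{1+(1-\eta)\Theta-\eta/8}/\log T$. With
$\ep=\eta/8$, the error term is $O(T^{1+(1-\eta)\Theta-3\eta/8})$. Part (a)
follows, since $\Theta\le1$.

For part (b), take $\alpha$ in the interior of $I$. If the inequality fails for
some $p$, then $p\ll T^{1+\Theta+\eta/8}$ on $I$ by (\ref{upper}), and so the
constant $p''$ obeys the same bound. But then
\begin{equation*}
D_T(y_+)\le4T^{1+\Theta-2\eta}+|p''|y_+^2\ll T^{1+\Theta-15\eta/8},
\end{equation*}
contradicting part (a) when $T$ is large.
\end{proof}

We are now ready for the lower bounds in Theorem \ref{main.thm}. When
$\alpha=0$ we have $D_Q(y)=2F_Q(y)$. So Lemma \ref{lower.lem}(a) and
(\ref{exact}) give $\Delta^\pm(Q)\gg Q^{\Theta-2-5\eta/4}$ for all large $Q$.
Since $\eta$ is arbitrary, this settles $\Delta^+$, $\Delta^-$, and $\Delta$.

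For $\Delta(Q;\Gamma)$, we may shorten $\Gamma$ and apply a symmetry so that
its normals are the vectors $(\lambda,-1)$ with $\lambda$ in an interval
$I\subset[0,1]$. Let $f=\tilde h_Q-h_C$ on the unit circle. By Lemma
\ref{lower.lem}(b) with $p=0$, some point $z\in\Gamma$ has an outer unit normal
$u$ with $|f(u)|\ge Q^{\Theta-2-o(1)}$. Let $z'$ be a point of $\tilde P_Q$
nearest to $z$, let $u'$ be an outer unit normal to $\tilde P_Q$ at $z'$, and
put $d=|z-z'|\le\Delta(Q)$. Since $\tilde h_Q(u)\ge z'\cdot u$, we have
$f(u)\ge-d$.

In the other direction, $C$ has a continuous tangent and radius of curvature at
least $\frac23$, so that $h_C(u')-z\cdot u'\ge\frac13|u-u'|^2$. Thus
\begin{equation*}
-\Delta(Q)\le f(u')=z'\cdot u'-h_C(u')\le d-\tfrac13|u-u'|^2.
\end{equation*}
It follows that $f(u')\le d$ and $|u-u'|^2\le6\Delta(Q)$. Now
$|F_Q'|\le\sum_rr|N(Q/r)|\ll Q^2\log Q$, so $f$ has Lipschitz constant
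$O(Q^{-1}\log Q)$. Altogether,
\begin{equation*}
|f(u)|\le d+O\big(\Delta(Q)^{1/2}Q^{-1}\log Q\big)
=d+O\big(Q^{\Theta/2-2+\ep}\big).
\end{equation*}
Hence $d\ge Q^{\Theta-2-o(1)}$, and the proof of Theorem \ref{main.thm} is
complete.

\section{Polygons Defined by Rational Octagons}

In this section and the next, $S$ is a fixed domain and $h_Q$ is the support
function of $P_Q(S)$, given by (\ref{support}) with the sum taken over the
primitive vectors in $QS$. Primitive vectors are equidistributed with density
$1/\zeta(2)$, so $\zeta(2)Q^{-3}h_Q$ tends to
\begin{equation*}
h(u)=\frac14\int_S|u\cdot x|\,dx.
\end{equation*}
The limiting curve $C_S$ therefore has support function $h/h(0,-1)$. With
$c(Q)=h_Q(0,-1)/h(0,-1)$, we have
\begin{equation}\label{normalize}
Q^3\Delta_S(Q)\asymp\max_{|u|=1}|h_Q(u)-c(Q)h(u)|
\asymp\min_{c\in\R}\max_{|u|=1}|h_Q(u)-c\,h(u)|.
\end{equation}
The second relation holds because the value of $h_Q-ch$ at $(0,-1)$ controls
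$c(Q)-c$.

Now let $S=O_\tau$, where $\tau=k/l$ in lowest terms, and put $T=kQ$. In the
sector $0\le a\le q$, the condition $(q,a)\in QS$ reads $kq+la\le T$. Complete
$q^*=kq+la$ to a unimodular change of coordinates $(q,a)\mapsto(q^*,a^*)$, and
let $\omega(\lambda)$ be the vector whose new coordinates are $(1,\lambda)$.
The sector is the union of the rays through $\omega(\lambda)$, where $\lambda$
runs over a compact interval $I$ with rational endpoints. The primitive vectors
of $QS$ in the sector are exactly the vectors $q^*\omega(a^*/q^*)$ with
$a^*/q^*\in I$ in lowest terms and $1\le q^*\le T$.

Let $u(\lambda)$ be $\omega(\lambda)$ turned through a right angle, so that
$|u(\lambda)\cdot(q,a)|=|\lambda q^*-a^*|$. In the interior of $I$, the
functions $h_Q(u(\lambda))$ and $h(u(\lambda))$ have second derivatives $\nu_T$
and $k^3/3$. By Lemma \ref{exact.lem}, the function $(h_Q-c(Q)h)(u(\lambda))$
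differs from $F_T(\lambda)$ on $I$ by a polynomial of degree at most $2$. Lemma
\ref{lower.lem}(b) now gives $\Delta_S(Q)\ge Q^{\Theta-2-o(1)}$.

For the upper bound, let $u$ be any unit vector and set
$f(\lambda)=\frac14\sum_\gamma|u\cdot\gamma\omega(\lambda)|$, where $\gamma$
runs over the eight symmetries of $S$. This function is convex, and $f$ and
$f'$ are bounded on $I$ independently of $u$. We have
$h(u)=\frac13k^3\int_If\,d\lambda$. We also have $h_Q(u)=\int_If\,d\nu_T$,
provided that the atoms at the ends of $I$ are given half weight. Using Lemma
\ref{exact.lem} and integrating by parts twice, we get
\begin{equation}\label{parts}
h_Q(u)-3k^{-3}A(T)h(u)\ll\max_I|F_T|+\sum_{\alpha\in\partial I}|F_T'(\alpha)|,
\end{equation}
where a derivative at a corner means the average of the two one-sided
derivatives.

Let $\alpha$ be an endpoint of $I$, with denominator $m$. The sequence
$c_r=b'(r\alpha)$ is odd and has period $m$, so $\sum_{j=1}^mc_j=0$.
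Consequently
\begin{equation*}
F_T'(\alpha)=\sum_{r\le T}rc_rN(T/r)
=\sum_{r\le T}c_rN(T/r)+\int_1^T\sum_{j=1}^mc_jW_j(z)\,dz\ll T^{1+\Theta+\ep}
\end{equation*}
by (\ref{upper}) and Lemma \ref{sampling.lem}. So the right-hand side of
(\ref{parts}) is $O(Q^{1+\Theta+\ep})$, and Theorem \ref{octagon.thm} follows
from (\ref{normalize}).

\section{Polygons Defined by General Domains}

Averaging over the dilation parameter allows us to compare any domain with the
square. Let $S$ and $g$ be as in Theorem \ref{general.thm}, and put
\begin{equation*}
\mathcal E=Q^2\int_Q^{2Q}\Delta_S(U)\,dU.
\end{equation*}
We must show that $\mathcal E\ge Q^{1+\Theta-o(1)}$. Fix $0<\eta<\frac12$ and a
zero $\rho$ of $\zeta$ with real part at least $\max\{\frac12,\Theta-\eta/8\}$.
Choose an interval $I=[\alpha-y_0,\alpha+y_0]$ on which $g$ is Lipschitz and
$g'$ has bounded variation, where $\alpha$ is rational with denominator $m$.
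Choose also a smooth probability density $w$ supported near $3/(2g(\alpha))$.
If $I$ and the support of $w$ are short enough, then
$\int\xi^\rho w(\xi)\,d\xi\ne0$, and $1\le\xi g(\lambda)\le2$ whenever
$\lambda\in I$ and $w(\xi)\ne0$.

The second derivatives of $h_U(\lambda,-1)$ and $h(\lambda,-1)$ are,
respectively,
\begin{equation*}
\nu_U^S=\sum_{\substack{q\ge1,\ \gcd(q,a)=1\\ qg(a/q)\le U}}q\,\delta_{a/q}
\qquad\text{and}\qquad\frac1{3g(\lambda)^3}.
\end{equation*}
Suppose that $f$ is continuous and supported in $I$, and that $f''$ is a
measure of total variation $O(1)$. Then two integrations by parts, together
with (\ref{normalize}), Lemma \ref{exact.lem}, and (\ref{upper}), give
\begin{align}
\int f\,d\nu_U^S&=\frac{c(U)}3\int\frac f{g^3}\,d\lambda
+O\big(U^3\Delta_S(U)\big),\label{testS}\\
\int f\,d\nu_T&=A(T)\int f\,d\lambda+O\big(T^{1+\Theta+\ep}\big).\label{testE}
\end{align}
We shall need the smoothed quantities
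\begin{equation*}
\bar c(Y)=\frac13\int c(U)w(U/Y)\,\frac{dU}U,\qquad
\bar A(Y)=\int A(T)w(T/Y)\,\frac{dT}T.
\end{equation*}
Since $\int_1^\infty A(T)T^{-s-1}\,dT=\zeta(s-2)/(s\zeta(s-1))$ for $\re s>3$
and $w$ is smooth, Mellin inversion and (\ref{littlewood}) show that, for a
constant $\kappa$,
\begin{equation}\label{Abar}
\bar A(Y)=\kappa Y^3+O(Y^{1+\Theta+\ep}).
\end{equation}

For $0<y\le y_0$, let $f_y(\lambda)=\max\{0,y-|\lambda-\alpha|\}$. Let
$V(\lambda)$ be either the function $Qg(\lambda)$ or a constant belonging to
$Qg(I)$. Substituting $U=Tg(a/q)$ in the contribution of each fraction $a/q$
gives the identity
\begin{equation}\label{swap}
\iint f_y\,w\Big(\frac UV\Big)\,d\nu_U^S\,\frac{dU}U
=\iint f_y\,w\Big(\frac{Tg}V\Big)\,d\nu_T\,\frac{dT}T.
\end{equation}
Only values $U\in[Q,2Q]$ and $T\asymp Q$ occur here. As functions of $\lambda$,
both integrands have second derivatives of total variation $O(1)$, uniformly in
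$y$. By (\ref{testS}), the left-hand side of (\ref{swap}) is
\begin{equation}\label{left}
\int f_y(\lambda)\,\frac{\bar c(V(\lambda))}{g(\lambda)^3}\,d\lambda
+O(\mathcal E).
\end{equation}

First take $V$ constant and $y=y_0$. By (\ref{testE}) and (\ref{Abar}), the
right-hand side of (\ref{swap}) is
$\kappa V^3\int f_{y_0}g^{-3}\,d\lambda+O(Q^{1+\Theta+\ep})$. Comparison with
(\ref{left}) shows that
\begin{equation}\label{cbar}
\bar c(V)=\kappa V^3+O(\mathcal E+Q^{1+\Theta+\ep})\qquad(V\in Qg(I)).
\end{equation}
Next take $V=Qg$. Since $\int f_y\,d\nu_T=A(T)y^2+D_T(y)$, the right-hand side
of (\ref{swap}) is now exactly $\bar A(Q)y^2+\int D_T(y)w(T/Q)\,dT/T$. Combining
this with (\ref{Abar}), (\ref{left}), and (\ref{cbar}), we obtain
\begin{equation*}
\int D_T(y)w(T/Q)\,\frac{dT}T\ll\mathcal E+Q^{1+\Theta+\ep}y^2.
\end{equation*}
Lemma \ref{local.lem} converts this into
\begin{equation*}
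Q\,\Phi_w(mQy)\ll\mathcal E+1+Q^{1+\Theta+\ep}y^{\Theta+1/2}
\qquad(0<y\le\min\{1,y_0\}).
\end{equation*}
By Lemma \ref{osc.lem}, the left-hand side is
$\gg Q^{1+(1-\eta)\Theta-\eta/8}/\log Q$ for some $y\le Q^{-\eta}$. With
$\ep=\eta/8$, the last two terms on the right are then of smaller order. Hence
$\mathcal E\ge Q^{1+\Theta-5\eta/4}$ for all large $Q$, which proves the lower
bound in Theorem \ref{general.thm}.

It remains to prove the upper bound when $S$ is the unit disk. (An analogous
mean value bound for the number of primitive points, under the Riemann
hypothesis, is due to M\"uller \cite{muller}.) Identify $\Z^2$ with $\Z[i]$,
and for $k\ge1$ put
\begin{equation*}
G_k(U)=\sum_{\substack{v\text{ primitive}\\|v|\le U}}|v|e^{4ik\arg v},\qquad
L_k(s)=\frac14\sum_{v\ne0}\frac{e^{4ik\arg v}}{|v|^{2s}}.
\end{equation*}
The $j$th Fourier coefficient of $|\cos\theta|$ is $O(j^{-2})$, the primitive
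vectors are invariant under multiplication by $i$, and $h$ is constant on the
unit circle. So (\ref{support}) and (\ref{normalize}) give
\begin{equation}\label{disk}
\Delta_S(U)\ll U^{-3}\sum_{k\ge1}k^{-2}|G_k(U)|.
\end{equation}

The Hecke $L$-function $L_k$ is entire, its coefficients are bounded by the
divisor function, and $\pi^{-s}\Gamma(s+2k)L_k(s)$ is invariant under
$s\mapsto1-s$ \cite[Section 3.8]{IK}. Its analytic conductor thus has order
$(k+|t|)^2$. For fixed $x\in(\frac14,\frac34)$ we have the standard estimates,
uniform in $k$,
\begin{align*}
L_k(s)&\ll(k+|t|)^{3/4}&&(\re s\ge x),\\
\int_{-H}^H|L_k(x+it)|^2\,dt&\ll H^{\max\{1,\,3-4x\}+\ep}&&(H\ge k).
\end{align*}
The first is the convexity bound. For $x\ge\frac12$, the second follows from
(\ref{mvt}) and the approximate functional equation \cite[Theorem 5.3]{IK},
whose sums have length $O(H^{1+\ep})$. For $x<\frac12$ it then follows from
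$|L_k(x+it)|\ll(k+|t|)^{1-2x}|L_k(1-x-it)|$.

We apply these estimates with $x=\sigma/2$ to the function
\begin{equation*}
\mathcal G_k(s)=\frac{4L_k(s/2)}{(s+1)\zeta(s)},
\end{equation*}
which equals $\int_0^\infty G_k(U)U^{-s-2}\,dU$ for $\re s>2$. By the first
estimate and (\ref{littlewood}), $\mathcal G_k(s)\to0$ as $|t|\to\infty$,
uniformly for $\sigma\le\re s\le3$. Hence the line in Perron's formula for
$G_k(U)$ may be moved to $\re s=\sigma$. On that line we use the first estimate
for $|t|\le2k$, and the second, whose exponent is less than $2$, on dyadic
ranges beyond. Plancherel's theorem then gives
\begin{equation*}
\int_0^\infty\frac{|G_k(U)|^2}{U^{3+2\sigma}}\,dU
=\frac1{2\pi}\int_{-\infty}^\infty|\mathcal G_k(\sigma+it)|^2\,dt\ll k^{3/2}.
\end{equation*}
The mean of $|G_k|$ over $[Q,2Q]$ is therefore $O(k^{3/4}Q^{1+\sigma})$, and by
(\ref{disk}) the mean of $\Delta_S$ is $O(Q^{\sigma-2})$. As $\sigma$ may be
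taken arbitrarily close to $\Theta$, Theorem \ref{general.thm} is proved.

\section{Zonotopes Defined by Cubes}

Fix $n\ge3$ and a unit vector $u\in\R^n$, and put $f(x)=\frac14|u\cdot x|$ and
$h(u)=\int_{[-1,1]^n}f(x)\,dx$. By M\"obius inversion, the support function of
the unscaled zonotope is
\begin{equation*}
h_Q(u)=\sum_{r\le Q}N(Q/r)\sum_{\substack{v\in\Z^n\\ \|v\|_\infty=r}}f(v).
\end{equation*}
Tile the boundary of $[-r,r]^n$ by unit lattice cubes of dimension $n-1$. Let
$\Sigma_r$ be the sum, over all tiles, of the average of $f$ at the vertices of
the tile. A lattice point on exactly $j$ facets of $[-r,r]^n$ has weight
$j2^{1-j}$ in $\Sigma_r$, and this weight is $1$ for both $j=1$ and $j=2$. There
are $O(r^{n-3})$ other lattice points on the boundary, so $\Sigma_r$ differs
from the inner sum above by $O(r^{n-2})$.

On a tile where $f$ is affine, the average at the vertices equals the integral
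over the tile. The remaining tiles are cut by the hyperplane $u^\perp$. There
are $O(r^{n-2})$ of them, and each contributes an error $O(1)$. The integral of
$f$ over the whole boundary is $(n+1)h(u)r^n$, so
$\Sigma_r=(n+1)h(u)r^n+O(r^{n-2})$. The prime number theorem gives
$N(x)\ll x^2/\log^22x$. Hence, for a number $c$ independent of $u$,
\begin{equation*}
h_Q(u)-c\,h(u)\ll\sum_{r\le Q}r^{n-2}|N(Q/r)|
\ll Q^{n-1}\sum_{r\le Q}\frac1{r\log^2(2Q/r)}\ll Q^{n-1}.
\end{equation*}
Let $e_1,e_2$ be the first two coordinate vectors. Since
$h_Q(e_1)\asymp Q^{n+1}$, it follows as in (\ref{normalize}) that
$h_Q/h_Q(e_1)-h/h(e_1)\ll Q^{-2}$ on the unit sphere. These are the support
functions of the two bodies in Theorem \ref{higher.thm}, so the upper bound is
proved.

For the lower bound, consider $u=e_1+\lambda e_2$ with $0\le\lambda\le1/Q$. If
$v\in\Z^n$ and $\|v\|_\infty\le Q$, then $u\cdot v$ does not change sign on
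this interval. Thus $h_Q(u)$ is affine in $\lambda$, whereas
$h(u)/h(e_1)=1+\lambda^2/3$. Taking the second difference at
$\lambda=0,\frac1{2Q},\frac1Q$ shows that the two support functions differ by
at least $1/(24Q^2)$ at one of these three points. This finishes the proof of
Theorem \ref{higher.thm}.

\end{document}
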